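# Thin-interface limit of the phase field under stress

Claude

*Autonomous unpublished manuscript*

The phase-field models of Kassner, Misbah, Müller, Kappey and Kohlert reduce formally, at lowest order in the interface width $\epsilon$, to the equations of the Asaro-Tiller-Grinfeld instability. We prove convergence for this class of models, with an interpolation function that is constant near the two bulk values. The proof holds in any dimension, with gravity and with exactly zero shear modulus in the liquid. It starts from the usual tanh profile and applies as long as the sharp interface is a smooth graph. The interface position has an asymptotic expansion to all orders in $\epsilon$. Its first-order term is found in closed form and describes a spurious surface energy and surface stress. This term accounts for the different accuracy of the Kassner-Misbah and Müller-Grant models: for Poisson ratio $1/3$, their leading errors in the growth rate at threshold differ by a factor of 41. No choice of reference state removes the term. It vanishes when the liquid is given zero bulk modulus, and the model is then provably of second order.

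## I. Introduction

A phase-field simulation is always run at a finite interface width $\epsilon$. One therefore needs to know whether its solutions converge as $\epsilon\to0$, and what error remains at finite $\epsilon$. For solidification, both questions have been answered. Karma and Rappel, and later Almgren, computed the first-order terms and studied their cancellation [1]. Chen, Caginalp and Eck proved second-order convergence for a model of this kind [2].

Less is known for a stressed solid in contact with its melt, whose surface undergoes the Asaro-Tiller-Grinfeld instability [3]. Phase-field models were proposed by Müller and Grant (MG) [4] and by Kassner and Misbah (KM) [5]. Kassner *et al.* [6] embedded both in one class and obtained its sharp-interface limit by a formal expansion to lowest order. They gave no thin-interface limit, and they left open why the KM model was the more accurate one in their simulations.

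Several related results have appeared since. Spatschek *et al.* [7] used a phase with vanishing elastic constants to model fracture with inertia, and extrapolated numerically in $\epsilon$. Interpolating elastic energies is known to produce an interfacial excess energy [8]. For two solids with equal moduli, Alber derived a two-term kinetic relation [9]. For scalar equations on a prescribed domain, the diffuse-domain method is formally of second order [10]. On the rigorous side, there are static approximation theorems for strained films [11] and a weak limit of the Cahn-Larché system [12]. The closest convergence theorem is that of Abels and Schaubeck [13], again for the Cahn-Larché system. It assumes a constant, positive definite elasticity tensor and specially prepared initial data. We know of no convergence proof for a phase-field model of the Grinfeld dynamics, where the shear modulus drops to zero across the interface.

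We give such a proof, together with the expansion to all orders and the explicit first-order term. The strategy of combining an approximate solution with a lower bound on the second variation is that of de Mottoni and Schatzman and of Alikakos, Bates and Chen [14]. Two new estimates are needed. One controls the elastic field where the stiffness disappears. The other shows that the large elastic and capillary contributions to the second variation cancel.

Section II sets up the equations. Section III states the result and compares the KM and MG models, and Section IV draws conclusions. The proof occupies three appendices, devoted to the expansion, the degenerate elastic problem and the remainder.

## II. The Grinfeld instability

### A. Sharp-interface equations

We work in $\Omega=\mathbb T\times(-H,H)$, where $\mathbb T$ is a periodic cell of dimension $d-1\ge1$. The solid lies below the surface $\Gamma$ given by $z=\zeta(x,t)$. The normal $n$ points into the liquid, $\kappa=\nabla\cdot n$ is the curvature, $V$ the normal velocity, and $P=1-n\otimes n$.

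Units are those of Ref. [6]. With $\gamma$ the surface energy and $\sigma_0$ the applied stress, lengths are measured in $\ell_1=\gamma E/[\sigma_0^2(1-\nu^2)]$ and energy densities in $\gamma/\ell_1$. The interface mobility is one.

The strain $e=\operatorname{sym}\nabla u$ and the stress $\sigma$ are measured from hydrostatic equilibrium with the liquid. Thus
$$W_s=\mu\,e:e+\tfrac\lambda2(\operatorname{tr}e)^2,\qquad \sigma=\partial W_s/\partial e,$$
with $\mu>0$ and $K=\lambda+2\mu/d>0$. We write $M=\lambda+2\mu$. The load is an affine displacement $\bar u$: the difference $u-\bar u$ is periodic in $x$ and vanishes at $z=-H$. The equations are
$$\nabla\cdot\sigma=0\ \text{ in the solid},\qquad \sigma n=0\ \text{ on }\Gamma,\tag{1}$$
$$V=-(\kappa+W_s+G).\tag{2}$$
The smooth function $G(z)$ contains gravity and any constant shift of the chemical potential.

### B. Elastic energy and state of reference

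Following Ref. [6], the liquid has the energy density
$$W_\ell=\tfrac{\tilde\lambda}2(\operatorname{tr}e-\vartheta)^2,\qquad\tilde\lambda\ge0 .$$
The constant $\vartheta$ encodes the state of reference; in the notation of Ref. [6] it equals $\Delta p/K$. For $d=2$,
$$\vartheta=0\quad\text{(KM)},\qquad \vartheta=\frac{M\sigma_0}{2\mu K}\quad\text{(MG)}.\tag{3}$$
Neither $\tilde\lambda$ nor $\vartheta$ occurs in (1) and (2), so both may be chosen to improve accuracy.

### C. The phase-field model

The free-energy density is $\frac{3\epsilon}2|\nabla\phi|^2+\frac6\epsilon g(\phi)+f$, where
$$g=\phi^2(1-\phi)^2,\qquad f=W_\ell+h(\phi)F,\qquad F=W_s-W_\ell+G .$$
The equations of motion are
$$3\epsilon\,\partial_t\phi=3\epsilon\nabla^2\phi-\frac6\epsilon g'(\phi)-h'(\phi)F,\tag{4}$$
$$\nabla\cdot\Sigma=0,\qquad \Sigma=\frac{\partial f}{\partial e}=h\sigma-p\,1,\qquad p=-(1-h)\tilde\lambda(\operatorname{tr}e-\vartheta),\tag{5}$$
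with $\phi=1$ at the bottom and $\phi=0$ at the top.

We depart from Ref. [6] in the choice of $h$, which is cubic there. We fix $0<\phi_*<\frac12$ and take a smooth $h$ with $h(1-\phi)=1-h(\phi)$, $h'>0$ on $(\phi_*,1-\phi_*)$, and
$$h=0\ \text{ for }\phi\le\phi_*,\qquad h=e^{-1/(\phi-\phi_*)}\ \text{ for }\phi\text{ slightly above }\phi_* .\tag{6}$$
Such an $h$ may coincide with the cubic outside arbitrarily small neighbourhoods of 0 and 1.

The displacement is needed only in $S=\{\phi>\phi_*\}$, where it minimizes $\int_Sf$. Outside $S$, the liquid is at its equilibrium pressure, and $\Sigma$ and $h'F$ are zero. No residual stiffness is added.

The initial condition is
$$\phi=\theta(r/\epsilon),\qquad\theta(\rho)=\tfrac12(1-\tanh\rho),\tag{7}$$
where $r$ is the signed distance from the initial interface, positive in the liquid. The profile is joined smoothly to 0 and 1 at a fixed small distance. By a solution we mean a weak solution with $\phi\in C([0,T];C^1(\overline\Omega))$.

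## III. Analytic results

### A. Convergence of the model

Define
$$\beta(h)=\frac{h(1-h)M\tilde\lambda}{hM+(1-h)\tilde\lambda},\qquad B=\int\beta\big(h(\theta(\rho))\big)\,d\rho,$$
with $\beta=0$ if $\tilde\lambda=0$. On the solid side of $\Gamma$, set
$$j=\operatorname{tr}e-\vartheta,\qquad\gamma_1=\tfrac12Bj^2,\qquad\Upsilon=\frac{2\mu}{M}Bj .\tag{8}$$

**Theorem.** *Let $\zeta_0$ be a $C^\infty$ solution of (1), (2) for $0\le t\le T$, with $|\zeta_0|<H$. Let $\tilde\lambda\ge0$ and $\vartheta$ be arbitrary. For small $\epsilon$, the problem (4)–(7) has a solution on $[0,T]$. For every solution, the set $\phi=\frac12$ is a graph $z=\zeta^\epsilon(x,t)$, and the following hold.*

*(a) There are smooth functions $\zeta_1,\zeta_2,\dots$, independent of $\epsilon$, such that for each $k\ge1$ and all small $\epsilon$*
$$\Big|\zeta^\epsilon-\sum_{i=0}^k\epsilon^i\zeta_i\Big|\le C_k\big(\epsilon^{k+1}+\epsilon^2e^{-c_kt/\epsilon^2}\big),\qquad c_k>0 .\tag{9}$$

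*(b) The function $\zeta_1$ vanishes at $t=0$. It is determined by requiring $\zeta_0+\epsilon\zeta_1$ to satisfy, up to terms of order $\epsilon^2$, the thin-interface equations*
$$\nabla\cdot\sigma=0,\qquad\sigma n=\epsilon\operatorname{div}_\Gamma(\Upsilon P),\tag{10}$$
$$(1+\epsilon\gamma_1)(V+\kappa)=-(W_s+G)-\epsilon\,\Upsilon\,P:\partial_ne .\tag{11}$$

*(c) If $\tilde\lambda=0$, then $\zeta_1=0$, so that $|\zeta^\epsilon-\zeta_0|\le C\epsilon^2$ on $[0,T]$.*

The quantity $j$ is the jump in dilatation between solid and liquid. A point inside the diffuse layer cannot satisfy both phases at once, and it stores the energy $\frac12\beta j^2$. The interface thus acquires an excess energy $\epsilon\gamma_1$ and a surface stress $\epsilon\Upsilon$. These enter (10) and (11) as they would for a real elastic surface [15]. In addition, the mobility is reduced by the factor $1+\epsilon\gamma_1$.

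The expansion (9) also justifies extrapolation in $\epsilon$. For $\tilde\lambda=0$ and any fixed $t>0$, a linear combination of $k$ runs with widths $\epsilon,2\epsilon,\dots,k\epsilon$ reproduces $\zeta_0$ up to $O(\epsilon^{k+1})$. For example, $\frac13(4\zeta^\epsilon-\zeta^{2\epsilon})=\zeta_0+O(\epsilon^3)$.

### B. Comparison of the KM and MG models

If $\tilde\lambda>0$, then $B>0$ for every $h$ allowed above. For a planar interface the strain is uniform, and (11) becomes $(1+\epsilon\gamma_1)\dot\zeta=-(W_s+G)$. Hence
$$\zeta_1=-\gamma_1\,t\,\dot\zeta_0 .\tag{12}$$
The error is therefore exactly of first order whenever the plane moves and $j\ne0$.

Now take $d=2$ and a deep solid with $\sigma_{xx}=\sigma_0$, whose flat surface is at rest. Put
$$\bar E=4\mu K/M,\qquad j_0=\sigma_0/2K,\qquad\hat\vartheta=\vartheta/j_0,\qquad\gamma_0=\tfrac12Bj_0^2 .$$
In our units $\sigma_0^2=\bar E$, and on the flat surface $\gamma_1=\gamma_0(1-\hat\vartheta)^2$.

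Perturb the surface by $\hat\zeta e^{\omega t}\cos qx$. Linearizing (10) gives the tractions $\sigma_{xz}=a_x\sin qx$ and $\sigma_{zz}=a_z\cos qx$, with
$$a_x=-q(\sigma_0\hat\zeta+\epsilon\,\delta\Upsilon),\qquad a_z=-\epsilon\Upsilon q^2\hat\zeta .$$
On a half-plane these produce the surface amplitude $\delta\sigma_{xx}=2a_x+a_z$. Therefore $\delta W_s=(\sigma_0/\bar E)\,[2a_x+(2\mu/M)a_z]$. To lowest order we also have
$$\delta\Upsilon=-\frac{4\mu}{M}Bj_0\,q\hat\zeta,\qquad\partial_ze_{xx}=-\Big(3+\frac\lambda M\Big)\frac{\sigma_0}{\bar E}\,q^2\hat\zeta .$$
Inserting these in (11) yields $(1+\epsilon\gamma_1)(\omega+q^2)=2q-G'-4\epsilon Bj_0\vartheta q^2$. To first order in $\epsilon$, this is
$$\omega=2q-q^2-G'-\epsilon\gamma_0\big[(1-\hat\vartheta)^2(2q-G')+8\hat\vartheta q^2\big].\tag{13}$$

The bracket cannot vanish for all $q$, since that would require both $\hat\vartheta=0$ and $\hat\vartheta=1$. So no state of reference removes the first-order error.

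By (3), $\hat\vartheta=0$ for KM and $\hat\vartheta=M/\mu$ for MG. For $\nu=\frac13$, the value used in Ref. [6], $M/\mu=4$. At equal $\tilde\lambda$, $h$ and $\epsilon$, the planar error (12) is then 9 times larger for MG than for KM. At the instability threshold, $q=G'=1$, the error in the growth rate is $9+32=41$ times larger. These ratios do not depend on $h$, and they agree with the ranking observed in Ref. [6].

The advantage of KM need not persist in deep grooves. There $j=\sigma_{tt}/2K-\vartheta$, which for $\nu=\frac13$ is smaller in magnitude for MG once the tangential stress $\sigma_{tt}$ exceeds $2\sigma_0$.

## IV. Conclusions

The formal lowest-order limit of Ref. [6] has been replaced by a convergence theorem with a complete expansion. The leading error comes from the bulk modulus assigned to the liquid, a parameter absent from the physical problem. Setting it to zero, as was done for cracks in Ref. [7], gives a model that is still variational and is of second order.

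The theorem has limits. It covers smooth graphs, so it says nothing about overhangs or about times beyond cusp formation. It does not assert uniqueness at fixed $\epsilon$, although it applies to all solutions. Finally, the proof uses (6). For the cubic $h$, the calculation of Appendix A 3 gives the same equations (10) and (11), but only formally.

## Appendix A: Derivation of the thin-interface limit

### 1. Expansion about a given surface

Let $\Gamma$ be any smooth moving graph $z=Z(x,t)$. Let $r$ be the signed distance from it, $s$ the nearest point on it, $n=\nabla r$, $\rho=r/\epsilon$ and $\tau=t/\epsilon^2$. Derivatives along the surfaces $r=\text{const}$ are written $\nabla_Tu=(\nabla u)P$ and $(\operatorname{div}_T\Sigma)_i=P_{jk}\partial_k\Sigma_{ij}$. Define $R$ by $\theta(R)=\phi_*$, and put $h_0(\rho)=h(\theta(\rho))$. Then $h_0=1$ for $\rho\le-R$ and $h_0=0$ for $\rho\ge R$.

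We seek inner series $\Phi=\theta+\sum_{k\ge1}\epsilon^k\Phi_k$ and $U=\sum\epsilon^kU_k$ in the variables $(\rho,s,t,\tau)$. We also seek an outer displacement $\sum\epsilon^ku_k$ in the solid, which may depend on $\tau$, and a velocity $\mathcal V=\sum\epsilon^k\mathcal V_k(s,t)$. The inner equations are
$$\Phi_{\rho\rho}-2g'(\Phi)-\Phi_\tau+\epsilon(\mathcal V+\nabla^2r)\Phi_\rho+\epsilon^2(\nabla_T^2-\partial_t^\circ)\Phi=\tfrac\epsilon3h'(\Phi)F,\tag{A1}$$
$$\partial_\rho(\Sigma n)=-\epsilon\operatorname{div}_T\Sigma,\qquad\nabla u=\epsilon^{-1}U_\rho\otimes n+\nabla_TU .\tag{A2}$$
Here $\partial_t^\circ$ is the time derivative at a fixed point of space with $\rho$ and $\tau$ frozen. All coefficients are expanded in $r=\epsilon\rho$. For $\mathcal V=V$, these equations are (4) and (5).

Two classes of smooth functions occur.

- A *profile* has a limit as $\tau\to\infty$. For every $b<2$, each derivative of the limit is $O(e^{-b|\rho|})$. Each derivative of the difference from the limit is $O(e^{-b|\rho|-c\tau})$ for some $c>0$.
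- A *tempered* function is defined for $\rho<R$ and is a polynomial in $\rho$ for $\rho\le-R$. Each of its derivatives grows at most like a power of $1/(R-\rho)$ as $\rho\to R$. It converges exponentially as $\tau\to\infty$, with bounds of the same type.

By (6), the ratios $h^{(k)}(\theta)/h_0$ are tempered. If $a$ is tempered, so is $h_0^{-1}\int_\rho^Rh_0a\,d\rho'$, because $h_0(R-\rho)^{-l}$ decreases near $R$ for every $l$.

We construct profiles $\Phi_k$ that vanish at $\tau=0$, and tempered $U_k$ and $\Sigma_k/h_0$. Start with $\partial_\rho U_0=0$. At step $k\ge0$, we know $\Phi_k$, $\partial_\rho U_k$ and all quantities of lower order.

(i) Equation (A2) gives $(\Sigma n)_k=\int_\rho^R(\operatorname{div}_T\Sigma)_{k-1}\,d\rho'$, which is zero for $k=0$. This is $h_0$ times a tempered function.

(ii) For $\rho\le-R$, $(\Sigma n)_k$ is a polynomial. We prescribe the value of this polynomial at $\rho=0$ as the traction $\sigma(u_k)n$ on $\Gamma$. With the bottom condition, this determines a smooth solution $u_k$ of the Lamé equations. The integration constant in $U_k$ is fixed by requiring its polynomial part to equal $u_k|_\Gamma$ at $\rho=0$.

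(iii) The tangential part of $\Sigma n$ is $hP\sigma n$. Dividing by $h_0$ determines a tempered $P\partial_\rho U_{k+1}$. In the normal part, $n\cdot\partial_\rho U_{k+1}$ has the coefficient $h_0M+(1-h_0)\tilde\lambda$. This is bounded below if $\tilde\lambda>0$; if $\tilde\lambda=0$, we again divide by $h_0$. So $\partial_\rho U_{k+1}$ is tempered. Since $p=h\,n\cdot\sigma n-n\cdot\Sigma n$, so is $\Sigma_k/h_0$.

(iv) At order $k+1$, Eq. (A1) reads
$$(\partial_\tau-L)\Phi_{k+1}=\mathcal V_k\theta'+\text{a known profile},\qquad L=\partial_\rho^2-4+6\operatorname{sech}^2\rho .$$
The operator $L$ has kernel $\theta'$ and is $\le-3$ on its orthogonal complement. Choose $\mathcal V_k$ so that the right side is orthogonal to $\theta'$ at $\tau=\infty$. Variation of constants then gives a stationary solution that is a profile. The difference between $\Phi_{k+1}$ and this solution has an exponentially decaying source. Its component along $\theta'$ therefore converges exponentially, and the rest decays exponentially in $L^2$. Parabolic regularity and the barrier $e^{-b|\rho|-c\tau}$ at large $|\rho|$ show that $\Phi_{k+1}$ is a profile.

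This closes the induction. For $\rho\le-R$, Eq. (A2) is the Taylor expansion of the Lamé equations, and the inner and outer series have the same Cauchy data. Hence they match:
$$U_k=\sum_{l\le k}\frac{\rho^l}{l!}\,\partial_r^lu_{k-l}\big|_\Gamma\qquad(\rho\le-R).\tag{A3}$$

### 2. Choice of the surface

We next solve $V=\mathcal V$ by a series $Z=\sum\epsilon^kZ_k$, with $Z_k=0$ at $t=0$ for $k\ge1$. This is meaningful because all quantities above depend smoothly on any parameter contained in $Z$.

We show below that $\mathcal V_0=-(\kappa+W_s+G)$, so we may take $Z_0=\zeta_0$. At order $k$, $Z_k$ obeys the linearization of (1), (2) with a known smooth source. A normal displacement $\xi$ of $\Gamma$ changes $u_0$ by a solution of the Lamé equations with traction $\operatorname{div}_\Gamma(\xi\sigma)$. By elliptic regularity, the resulting change of $W_s$ is a bounded map $H^{l+1}\to H^l$ for each $l$. The equation for $Z_k$ is thus uniformly parabolic with a first-order perturbation. It has a unique smooth solution on $[0,T]$.

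### 3. The first-order term

Set $\tau=\infty$. At lowest order $\Sigma n=0$, so $u_0$ solves (1). The inner displacement gradient is $\nabla u_0+e_n\,n\otimes n$, where
$$h_0Me_n+(1-h_0)\tilde\lambda(j+e_n)=0 .$$
Thus $h_0Me_n=-\beta j$, with $\beta=\beta(h_0)$. With $\sigma$ and $W_s$ evaluated from $u_0$ on $\Gamma$, it follows that
$$\Sigma_0=h_0\sigma+\frac{2\mu}M\beta jP,\qquad f_0=h_0(W_s+G)+\tfrac12\beta j^2 .\tag{A4}$$
The symmetry of $h$ gives $\int(h_0-1_{\rho<0})\,d\rho=0$. Hence step (i) yields $(\Sigma n)_1=\operatorname{div}_\Gamma(-\rho\sigma+\Upsilon P)$ for $\rho\le-R$. By step (ii), this is (10).

Multiply (A1) by $3\Phi_\rho/\epsilon$ and integrate. Since $\theta$ does not depend on $s$ or $t$,
$$3\int(\mathcal V+\nabla^2r)\Phi_\rho^2\,d\rho=\int h_\rho F\,d\rho+O(\epsilon^2),\tag{A5}$$
where $h_\rho=\partial_\rho h(\Phi)$. The chain rule and (A2) give Eshelby's identity in the form
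$$h_\rho F=\partial_\rho\big(f-u_r\cdot\Sigma n\big)-\epsilon\big[u_r\cdot\operatorname{div}_T\Sigma+\Sigma:\partial_r\nabla_Tu+h\,\partial_rG\big].\tag{A6}$$
At lowest order this reads $h_0'F_0=\partial_\rho f_0$. Since $3\int\theta'^2d\rho=1$, we obtain $\mathcal V_0+\kappa=-(W_s+G)$.

To evaluate the left side of (A5), multiply the order-$\epsilon$ part of (A1) by $3\theta'$ and integrate from $\rho$ to $\infty$. With $h_c=\theta^2(3-2\theta)$, for which $h_c'=-3\theta'^2$, we find
$$3(\theta'\Phi_1'-\theta''\Phi_1)=(W_s+G)(h_0-h_c)+\tfrac12\beta j^2 .$$
A second integration gives $6\int\theta'\Phi_1'\,d\rho=\gamma_1$. The linear term of $\nabla^2r$ is odd in $\rho$ and does not contribute. So the left side of (A5) is $(1+\epsilon\gamma_1)(\mathcal V+\kappa)+O(\epsilon^2)$.

For the right side, integrate (A6) from $-R$ to $R$. The quantity $f-u_r\cdot\Sigma n$ vanishes at $R$. Its value at $-R$ is carried to $r=0$ by the same identity for the outer field. What remains of the bracket in (A6) is its excess over the outer value on $\rho<0$.

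The terms of the bracket that contain $u_r$ combine to $\operatorname{div}_T(\Sigma u_r)$. The part $e_nn$ of $u_r$ therefore drops out, as $\Sigma_0n=0$. The rest is linear in $\Sigma_0$ and $h_0$, whose excesses are $\Upsilon P$ and zero. In terms of the outer field on $\Gamma$,
$$\int h_\rho F\,d\rho=-(W_s+G-u_r\cdot\sigma n)-\epsilon\big[u_r\cdot\operatorname{div}_\Gamma(\Upsilon P)+\Upsilon P:\partial_ne\big]+O(\epsilon^2).$$
The two terms with $u_r$ cancel by (10), and (11) follows. If $\tilde\lambda=0$, then $B=0$. The equation for $Z_1$ then has no source, and $Z_1=0$.

### 4. Truncation

Fix a large integer $N$, and truncate $Z$ and all other series at a sufficiently high order. Let $\phi_A$ be the truncated $\Phi$, joined to 0 and 1 as in (7). It satisfies the initial condition exactly. Let $u_A$ be the outer series for $\rho\le-R-2$ and the inner series for $\rho\ge-R-1$, interpolated smoothly in between. By (A3), the two differ there only by the truncation error.

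We use $u_A$ only on the support of
$$\chi=\hat\chi\big((\phi_A-\phi_*)/\epsilon^\delta\big),$$
where $\hat\chi$ is smooth and nondecreasing, zero below 1 and one above 2. On this set $R-\rho\ge c\epsilon^\delta$. Choose $\delta=\delta(N)\in(0,\frac14]$ so small that the finitely many tempered factors involved are $O(\epsilon^{-1/2})$ in the layer. Then $h_A=h(\phi_A)$ is comparable to $h_0$, and its Taylor remainders are small relative to $h_0$. Where $\chi<1$, every term of the series that contains $h_0$ is $O(\epsilon^\infty)$, that is, smaller than any power of $\epsilon$.

One adjustment is needed if $\tilde\lambda>0$, because the truncation error of $\nabla\cdot u_A$ enters $p$ without a factor $h_A$. Multiply this error by a smooth cutoff equal to one for $h_A\le\frac14$ and zero for $h_A\ge\frac12$. Integrate it upward in $z$, and subtract the result from the vertical component of $u_A$. Then $p$ equals its truncated series for $h_A\le\frac14$, while $h\sigma$ changes only by $h_A$ times a high power of $\epsilon$.

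Let the label $A$ denote evaluation at $(\phi_A,u_A)$, and put $\mathcal N=\chi h'(\phi_A)F_A$. We have obtained
$$3\epsilon(\partial_t-\nabla^2)\phi_A+\frac6\epsilon g'(\phi_A)+\mathcal N=O(\epsilon^N)\quad\text{in }C^1(\overline\Omega),\tag{A7}$$
and, on the support of $\chi$,
$$|\nabla u_A|+\epsilon^2|\nabla^2u_A|\le C,\qquad|\Sigma_A|+\epsilon^2|\nabla\Sigma_A|\le Ch_A,\qquad|\nabla\cdot\Sigma_A|+|\nabla(\nabla\cdot\Sigma_A)|\le C\epsilon^Nh_A .\tag{A8}$$

By the implicit function theorem, the level $\phi_A=\frac12$ lies at $z=Z+\epsilon^2a(x,t,\tau,\epsilon)$. Here $a$ is smooth and converges exponentially as $\tau\to\infty$. Expanding its limit in $\epsilon$ gives (9) for this level, with $\zeta_1=Z_1$. It remains to show that $\phi-\phi_A$ is smaller than any given power of $\epsilon$ when $N$ is large.

## Appendix B: The elastic field at the edge of the solid

Call $\phi$ *admissible* if it has the prescribed boundary values and $\|\phi-\phi_A(t)\|_{C^1}\le\epsilon^7$. Then $|\nabla\phi|\le C/\epsilon$, and $-\partial_z\phi\ge c/\epsilon$ wherever $\phi_*\le\phi\le1-\phi_*$. The level sets in this range are graphs with uniformly bounded slope.

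Two classical inequalities hold with uniform constants in the regions above and below such graphs [16].

- Korn's inequality: in the region below, $\|w\|_{H^1}\le C\|\operatorname{sym}\nabla w\|_{L^2}$ for periodic $w$ vanishing at the bottom.
- Nečas' inequality: in the region above, and in $\Omega$, $\nabla p=\nabla\cdot\Theta$ implies $\|p\|_{L^2}\le C\|\Theta\|_{L^2}$, provided $p$ vanishes on a fixed fraction of the region.

Write a monotone weight $k(\phi)\ge0$, constant for $\phi\ge1-\phi_*$, as a superposition of indicator functions of these regions. Using $\nabla p=\nabla\cdot(h\sigma)$, we obtain
$$\int_Sk\,(|w|^2+|\nabla w|^2)\le C\int_Sk\,|\operatorname{sym}\nabla w|^2\qquad(k\text{ nondecreasing}),\tag{B1}$$
$$\int_Sk\,p^2\le C\int_Sk\,|h\sigma|^2\qquad(k\text{ nonincreasing}).\tag{B2}$$
By (B1) with $k=h$, the elastic problem has a unique minimizer, and $\int_Sh(|u|^2+|\nabla u|^2)\le C$.

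We claim that there are $\alpha>0$ and $n_0$, independent of $N$, such that
$$h^{1/2}(|u|+|\nabla u|)+h^{-1/2}|\Sigma|\le C\epsilon^{-n_0}h^\alpha\quad\text{in }S .\tag{B3}$$

We use Agmon's method of weights [17]. Let $w=u-\bar u$ and $\varpi=\min(h^{-4\alpha},\varpi_0)$, with $\alpha\le\frac18$ and $\varpi_0$ large. Put $I=\int\varpi h|\nabla w|^2$. By (B2), $\int\varpi|\Sigma|^2/h\le C(I+1)$.

Test (5) with $\varpi w$. The definition of $p$ gives $-p\nabla\cdot w\ge-C|p|$. Together with (B1), this yields
$$cI\le C(I+1)^{1/2}+C\alpha(I+1)^{1/2}J^{1/2},\qquad J=\int_{\varpi<\varpi_0}\varpi h\,|\nabla\ln h|^2|w|^2 .$$

To bound $J$, use $y=\phi-\phi_*$ as the coordinate on each vertical line. Fix $y_0\le\frac18$ within the range where $h=e^{-1/y}$. The part $y\ge y_0$ contributes at most $C\epsilon^{-2}$. In the remaining part $y_1<y<y_0$, where $y_1$ is the point at which $\varpi$ reaches $\varpi_0$, the weight is $k=\varpi h=e^{-(1-4\alpha)/y}$.

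Integrate $k'y^{-2}|w|^2$ by parts. The boundary term at $y_1$ has a favourable sign, and we get
$$\int_{y_1}^{y_0}k\,y^{-4}|w|^2dy\le C\int_{y_1}^{y_0}k\,|\partial_yw|^2dy+C|w(y_0)|^2 .$$
Now $|\nabla\ln h|\le C/(\epsilon y^2)$, and $|dz|$ is comparable to $\epsilon\,dy$. With the trace inequality at $y=y_0$, this gives $J\le CI+C\epsilon^{-2}$. For small $\alpha$ we conclude that $I\le C\epsilon^{-2}$. Letting $\varpi_0\to\infty$,
$$\int_Sh^{1-4\alpha}(|u|^2+|\nabla u|^2)+h^{-1-4\alpha}|\Sigma|^2\le C\epsilon^{-2}.$$

On a ball of radius $c\epsilon y^2$, $h$ varies by a bounded factor. Rescale the ball to unit size and divide (5) by the central value of $h$. If $\tilde\lambda=0$, or if $h$ is not small, the result is a uniformly elliptic Lamé system with Lipschitz coefficients. Otherwise it is a Stokes system with Lipschitz viscosity, whose divergence constraint is perturbed by $O(h)$ times the pressure.

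In both cases, interior Schauder estimates [18] bound the Hölder norms of $\nabla u$ and of the rescaled pressure by their $L^2$ norms. At the bottom we use the corresponding boundary estimate. The rescaling costs fixed powers of $\epsilon$ and $y$, and the powers of $y$ are absorbed by one factor $h^\alpha$. This proves (B3). In particular,
$$|h'(\phi)F|\le C\epsilon^{-2n_0}h^\alpha .\tag{B4}$$

The force $h'(\phi)F$ depends continuously on admissible $\phi$, as a map from $C^1$ to $C^0$. Indeed, along a convergent sequence of phase fields, the local Hölder bounds give a subsequence of elastic fields converging to a solution that obeys (B3). Such a solution is unique. To see this, test the equation for the difference of two solutions with that difference, cut off near $y=0$; the cutoff terms vanish in the limit by (B3). The bound (B4) makes the convergence of the force uniform.

Schauder's fixed-point theorem for the heat equation now gives a solution of (4), (5). It can be continued as long as $\|\phi-\phi_A\|_{C^1}\le\frac12\epsilon^7$.

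## Appendix C: Estimate of the remainder

Consider any solution on a time interval where it is admissible. Put $v=\phi-\phi_A$ and, on the support of $\chi$, $w=u-u_A$. Let $\|\cdot\|$ be the $L^2$ norm, and define
$$Y=\epsilon\|v\|^2,\qquad X=\int\chi h_A|\nabla w|^2 .$$
Constants may depend on $N$.

Where $\chi<1$, we have $h\le\exp(-c\epsilon^{-\delta})$, so the force is $O(\epsilon^\infty)$ by (B4). By (B3) and (A8), all terms below that contain $\nabla\chi$ are also $O(\epsilon^\infty)$. On the support of $\chi$, $h(\phi)$ is comparable to $h_A$. The first three derivatives of $h$ between $\phi_A$ and $\phi$ are at most $C\epsilon^{-2}h_A$ there.

### 1. Reduction to the second variation

Testing the elastic equations with $\chi w$, and using (A8) and (B1), gives
$$\Big|\int\chi(\Sigma-\Sigma_A):\nabla w\Big|\le C\epsilon^NX^{1/2}+O(\epsilon^\infty).\tag{C1}$$
We have $\Sigma-\Sigma_A=f_{ee}(\phi)\nabla w+O(\epsilon^{-2}h_A|v|)$, and $f_{ee}\ge ch_A$ on symmetric matrices. Hence (B1) implies
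$$X\le C\epsilon^{-4}\|v\|^2+C\epsilon^{2N}.\tag{C2}$$

Subtract (A7) from (4), multiply by $v$, integrate, and add the integral in (C1). The terms quadratic in $(v,w)$ are $Q_1+Q_2$, where
$$Q_1=\int3\epsilon|\nabla v|^2+\frac6\epsilon g''(\phi_A)v^2,\qquad Q_2=\int\chi\big(f_{\phi\phi}v^2+2v\,f_{\phi e}:\nabla w+\nabla w:f_{ee}\nabla w\big).$$
The derivatives of $f$ are taken at $(\phi_A,u_A)$. Because $f$ is quadratic in $e$ and $|v|\le\epsilon^7$, the higher terms are at most $C\epsilon^5(\|v\|^2+X)$. By (C2),
$$\tfrac32\dot Y+Q_1+Q_2\le CY+C\epsilon^{2N-5}.\tag{C3}$$

In the next two steps, $\phi$, $u$, $h$ and $\Sigma$ denote the approximate fields, and a subscript $z$ means $\partial_z$.

### 2. The capillary part

Let $\psi(\rho)\in[0,1]$ be smooth, zero for $|\rho|\le R+3$ and one for $|\rho|\ge R+4$. Put $m=-\phi_z+\epsilon\psi$. We have
$$-\phi_z=n_z|\theta'|/\epsilon+O(e^{-3|\rho|/2}),\qquad e^{-3|\rho|/2}\le\epsilon^{1/2}\big(\epsilon^{-1}e^{-2|\rho|}+\epsilon\big).$$
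So $m$ is positive and comparable to $\epsilon^{-1}e^{-2|\rho|}+\epsilon$.

Let $\mathbf b$ be a smooth field equal to $V\nabla r$ near the interface and zero near the top and bottom. Then $(\partial_t+\mathbf b\cdot\nabla)\rho=0$, and consequently
$$|(\partial_t+\mathbf b\cdot\nabla)m|\le\Lambda(t)\,m,\qquad\Lambda=C\big(1+\epsilon^{-2}e^{-ct/\epsilon^2}\big).\tag{C4}$$
Differentiating (A7) in $z$ gives
$$-3\epsilon\nabla^2m+\frac6\epsilon g''(\phi)m\ge\mathcal N_z-3\epsilon\,\partial_tm-C\epsilon m .\tag{C5}$$
The term $\epsilon\psi$ is harmless here: $g''>0$ where $\psi\ne0$, and $\epsilon m\ge c$ where $\psi$ varies.

Write $v=\eta m$ and $D=\epsilon\int m^2|\nabla\eta|^2$. Then $Q_1$ equals $3D$ plus the integral of $\eta^2m$ times the left side of (C5). By (C4) and an integration by parts,
$$-3\epsilon\int\eta^2m\,\partial_tm\ge-3\epsilon\int m^2\eta\,\mathbf b\cdot\nabla\eta-C\Lambda Y\ge-D-C\Lambda Y .$$
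Since $m=-\phi_z$ on the support of $\mathcal N$, we arrive at
$$Q_1\ge2D-\int\eta^2\phi_z\mathcal N_z-C\Lambda Y .\tag{C6}$$
The integral in (C6) can be as large as $Y/\epsilon$. It must be cancelled by $Q_2$.

### 3. The elastic part

In the layer $|\rho|\le R+3$ we have $\int|\nabla\eta|^2\le C\epsilon D$ and $\int\eta^2\le C\epsilon Y$. Hence there is a level $\rho=\rho_1\in[-R-2,-R-1]$ on which the surface integrals of $|\nabla\eta|^2$ and $\eta^2$ are at most $CD$ and $CY$. This level is a graph $z=z_1(x)$.

Define $\xi=\eta$ above it, and $\xi=\eta(x,z_1)\,[1-(z_1-z)/\ell]_+$ below it, where $\ell$ is a small fixed length. Then
$$\int\chi|\nabla\xi|^2\le C(\epsilon+\ell)D+CY/\ell,\qquad\int\chi\,\xi^2\le CY .\tag{C7}$$
Wherever $f_{\phi\phi}$ or $f_{\phi e}$ is nonzero, $v=-\xi\phi_z$. Put
$$w'=w+\xi u_z,\qquad\mathsf A=\nabla w+\xi\nabla u_z=\nabla w'-u_z\otimes\nabla\xi .$$
The chain rule gives $\Sigma_z=f_{\phi e}\phi_z+f_{ee}\nabla u_z$ and $\partial_zf_\phi=f_{\phi\phi}\phi_z+f_{\phi e}:\nabla u_z+h'G'$. With these, the bracket in $Q_2$ becomes
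$$\xi^2\phi_z\,\partial_zf_\phi-\xi^2G'h_z+\Sigma_z:\nabla(\xi^2u_z)-2\xi\,\Sigma_z:\nabla w'+\mathsf A:f_{ee}\mathsf A .\tag{C8}$$

We multiply by $\chi$ and integrate the five terms in turn. Let $X'=\int\chi h|\nabla w'|^2$.

The first term gives $\int\eta^2\phi_z\mathcal N_z+O(\epsilon^\infty)$.

The second is $O(Y)$, because $h_z$ is $O(1/\epsilon)$ and is supported in the layer.

The third is $O(\epsilon^NY)+O(\epsilon^\infty)$, after an integration by parts and use of (A8).

For the fourth, set $k=\chi\xi$. Two integrations by parts, justified by smooth approximation of $w'$, give
$$\int k\,\Sigma_z:\nabla w'=-\int k_z\,\Sigma:\nabla w'+\int w'_z\cdot\big(\Sigma\nabla k+k\,\nabla\cdot\Sigma\big).$$
Since $|\Sigma|\le Ch$, this is at most $CX'^{1/2}\big(\int\chi|\nabla\xi|^2+Y\big)^{1/2}+O(\epsilon^\infty)$ in magnitude.

The fifth is at least $cX'-C\int\chi|\nabla\xi|^2$, by (B1) with the weight $\chi h$ and the bound on $\nabla u$.

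Young's inequality and (C7) now yield
$$Q_2\ge\int\eta^2\phi_z\mathcal N_z-C(\epsilon+\ell)D-C_\ell Y-O(\epsilon^\infty).\tag{C9}$$
The large integrals in (C6) and (C9) cancel. For small $\ell$ and $\epsilon$, we conclude that
$$Q_1+Q_2\ge-C\Lambda Y-O(\epsilon^\infty).$$

### 4. End of the proof

We have $Y(0)=0$ and $\int_0^T\Lambda\,dt\le C$. So (C3) and Gronwall's inequality give $\|v\|\le C\epsilon^{N-3}$.

By (B4), $(\partial_t-\nabla^2)v$ is bounded by $C\epsilon^{-n_1}$, with $n_1=2n_0+1$ independent of $N$. Estimates for the heat equation bound $v$ in $C^{1,1/2}$ by the same quantity. Interpolation between $L^2$ and $C^{1,1/2}$ gives
$$\|v\|_{C^1}\le C\epsilon^{(N-3)/(d+3)-n_1}.$$

For large $N$ and small $\epsilon$, this is below $\frac14\epsilon^7$. Hence no solution can leave the admissible set, and the solution of Appendix B extends to $[0,T]$.

Since $-\partial_z\phi\ge c/\epsilon$ in the layer, the level $\phi=\frac12$ is a graph. It lies within $C\epsilon\|v\|_{C^0}$ of the level $\phi_A=\frac12$. As $N$ is arbitrary, (9) follows from Appendix A 4. Parts (b) and (c) of the theorem then follow from Appendix A 3. ∎
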